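\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\mbP}{\mathbb P}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\og}{\overline g}
\newcommand{\ok}{\overline k}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tF}{\widetilde F}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\DZ}{\mathrm{DZ}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ustr}{u^{\mathrm{str}}}
\newcommand{\wtop}{w^{\mathrm{top}}}
\newcommand{\Coef}{\mathrm{Coef}}
\DeclareMathOperator{\tr}{tr}
\def\d{{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
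\numberwithin{equation}{section}

\title{A short proof of the strong DR/DZ equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the strong DR/DZ equivalence of Buryak, Dubrovin, Gu\'er\'e and Rossi. We write the potential of a cohomological field theory in terms of the jets of the string solution of the double ramification hierarchy, and show that the equivalence follows from a degree bound for its second $x$-derivative. In genus~$1$, the case proved by these authors, the bound comes from one canonical transformation and does not need semisimplicity. In all genera it comes from a localization formula of Blot, Sauvaget and Shadrin, whose rubber term we identify with the inverse of the string solution. The tautological classes indexed by stable trees, on which the known general proof rests, are not used.
\end{abstract}

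\maketitle
\tableofcontents

\section{Introduction}

Two integrable hierarchies can be built from a cohomological field theory (CohFT). The Dubrovin-Zhang (DZ) hierarchy \cite{DZ01,BPS12}, first constructed for semisimple theories, is designed so that the potential $F$ of the CohFT gives one of its tau-functions. The double ramification (DR) hierarchy \cite{Bur15} is defined by integrals over the cycles $\lambda_g\DR_g$, with no reference to $F$.\\

Buryak conjectured that a Miura transformation relates the two. Buryak, Dubrovin, Gu\'er\'e and Rossi \cite{BDGR18} gave the DR hierarchy a tau-structure and a potential $F^\DR$, and made the conjecture precise. It says that $F^\DR$ is obtained from $F$ by adding the unique differential polynomial that removes the genus $g$ correlators of descendant degree at most $2g-2$, and that this polynomial generates the Miura transformation. They proved this \emph{strong DR/DZ equivalence} in genus $1$ for semisimple theories \cite[Theorem 8.4]{BDGR18}, by comparison with the genus $1$ Hamiltonians and Poisson bracket computed in \cite{DZ98}. They also proved it in all genera for several examples.\\

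The general case is now known, but its proof is spread over several papers. In \cite{BDGR20,BGR19,BS24} the two sides are expressed by sums over decorated stable trees, and the conjecture is reduced to the $A=B$ relations between these sums. In genus $1$ the relations are checked in \cite{BGR19}. Blot, Lewa\'nski and Shadrin \cite{BLS24} deduced them from a \emph{master relation}, which they proved in the Gorenstein quotient. This settled the semisimple case. Blot, Sauvaget and Shadrin \cite{BSS24} then proved the master relation itself by virtual localization. A recent account is given in \cite{BLS26}.\\

In this paper we give a direct proof, for an arbitrary CohFT. The jets of the string solution of the DR hierarchy are coordinates on the space of times. In these coordinates $F$ splits into a part of degree at most $-2$ and a part of degree at least $-1$. We show that the first part generates the Miura transformation and the second is $F^\DR$, provided that $\d_x^2F$ has no terms of positive degree (Proposition~\ref{prop:criterion}). To check this condition we need only the Hamiltonian $\og_{1,1}$, because the dilaton equation turns its flow into a recursion for the string solution.\\

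In genus $1$ the check is a short computation with traces (Section~\ref{sec:genus1}). Together with Sections~\ref{sec:DR} and~\ref{sec:strong} it proves the theorem of \cite{BDGR18}, without localization and without the formulas for the deformed hierarchy from \cite{DZ98}. For higher genus we observe that the same recursion removes the cotangent line class from rubber integrals. The rubber term of the localization formula is therefore exactly the change to our coordinates, and the degree bound follows (Section~\ref{sec:all}). Along the way we obtain tau-symmetry in two lines, and we need no geometric formula for the DR correlators.\\

The theorem is not new, and several ingredients of the proof are borrowed. The equivariant integral in Section~\ref{subsec:loc} and its evaluation are those of \cite{BSS24} with two frozen points, which extend the degree one computations of \cite{LP11,BS24}. The rubber calculus comes from \cite{MP06,BSSZ15}, and it was applied to the $A$-classes in \cite{BLS24}. The use of $\og_{1,1}$ and the dilaton equation to determine the string solution goes back to \cite{BG16}. Lemmas~\ref{lem:unit} and~\ref{lem:g11} are versions of \cite[Lemmas 5.1 and 8.1]{BDGR18}, and we prove them again. Our contribution is Proposition~\ref{prop:criterion}, the genus $1$ argument based on it, and Lemma~\ref{lem:inverse}. No result of \cite{BDGR18} is assumed.

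\section{Double ramification hierarchy and its string solution}\label{sec:DR}

In this section we fix the notation, construct the tau-structure and derive the recursion for the string solution.

\subsection{Definition of the hierarchy}

Let $c_{g,n}\colon V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n},\mbC)$ be a CohFT with metric $\eta$, basis $e_\alpha$ and unit $e_1$. We sum over repeated Greek indices, put $e^\alpha=\eta^{\alpha\mu}e_\mu$, and denote by a dot the product on $V$ given by $c_{0,3}$.

Let $\hcA_u=\mbC[[u^*_0]][u^*_1,u^*_2,\ldots][[\eps^2]]$ be the ring of differential polynomials. We write $u_k=u_k^\alpha e_\alpha=\d_x^ku$. The ring is graded by $\deg u_k=k$ and $\deg\eps=-1$, and $\hcA_u^{[m]}$ is its part of degree $m$. The kernel of $\d_x$, and also of $\d_x^2$, is $\mbC[[\eps^2]]$.

For $g\ge1$ and $\sum a_i=0$, Hain's formula \cite{Hai13,MW13} gives $\lambda_g\DR_g(a_1,\ldots,a_n)=\lambda_g\theta^g/g!$, where
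\begin{equation}\label{eq:Hain}
\theta=\frac12\sum_i a_i^2\psi_i^\dagger-\sum_{|J|\ge2}\Big(\sum_{i,j\in J,\ i<j}a_ia_j\Big)\delta_0^J-\frac14\sum_J\sum_{h=1}^{g-1}\Big(\sum_{i\in J}a_i\Big)^2\delta_h^J.
\end{equation}
Here $\psi_i^\dagger$ is pulled back from $\oM_{g,1}$, and $\delta_h^J$ is the divisor where a genus $h$ curve carrying the points $J$ splits off. In genus zero $\DR_0=1$. For $p\ge0$ the DR Hamiltonians are
$$
\og_{\alpha,p}=\int\sum_{g\ge0,\,n\ge2}\frac{\eps^{2g}}{n!}\sum_{k_1,\ldots,k_n}\Coef_{a_1^{k_1}\cdots a_n^{k_n}}\left(\int_{\DR_g(0,a_1,\ldots,a_n)}\hspace{-0.5cm}\lambda_g\psi_1^p\,c_{g,n+1}(e_\alpha,u_{k_1},\ldots,u_{k_n})\right)dx.
$$
The inner integral is a polynomial on the hyperplane $\sum a_i=0$, and all its extensions give the same local functional. The flows of the hierarchy are the derivations $\d_{\alpha,p}$ given by $\d_{\alpha,p}u=e^\mu\,\d_x\frac{\delta\og_{\alpha,p}}{\delta u^\mu}$. By \cite{Bur15}, the Hamiltonians commute, $\d_{1,0}=\d_x$, and
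\begin{equation}\label{eq:gstring}
\frac{\d\og_{\alpha,p}}{\d u^1}=\og_{\alpha,p-1},\qquad\text{where }\og_{\alpha,-1}:=\int\eta(e_\alpha,u)\,dx.
\end{equation}
It is clear from the definition that
\begin{equation}\label{eq:quadratic}
\og_{\alpha,p}|_{\eps=0}=\int\left(\tfrac12\delta_{p,0}\,\eta(e_\alpha,u\cdot u)+O(u^3)\right)dx,\qquad p\ge0.
\end{equation}

\subsection{Tau-structure}

Put $\rho=\eta(e_1,u)$ and $h_{\alpha,p-1}=\frac{\delta\og_{\alpha,p}}{\delta u^1}$ for $p\ge0$.

\begin{proposition}
The $h_{\alpha,p}$ form a tau-structure: for $p,q\ge0$ we have $\int h_{\alpha,p-1}dx=\og_{\alpha,p-1}$ and $\d_{\beta,q}h_{\alpha,p-1}=\d_{\alpha,p}h_{\beta,q-1}$.
\end{proposition}
\begin{proof}
The first equation is \eqref{eq:gstring}. The flows give $\d_xh_{\alpha,p-1}=\d_{\alpha,p}\rho$. Hence $\d_x$ sends both sides of the second equation to $\d_{\alpha,p}\d_{\beta,q}\rho$, and $\d_x$ is injective on $\hcA_u^{[1]}$.
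\end{proof}

Since the Hamiltonians commute, there is a unique $\Omega_{\alpha,p;\beta,q}\in\hcA_u^{[0]}$ without constant term such that $\d_x\Omega_{\alpha,p;\beta,q}=\d_{\beta,q}h_{\alpha,p-1}$. We have $\Omega_{\alpha,p;1,0}=h_{\alpha,p-1}$ and
\begin{equation}\label{eq:Omega}
\d_x^2\Omega_{\alpha,p;\beta,q}=\d_{\alpha,p}\d_{\beta,q}\rho.
\end{equation}
In particular $\d_{\gamma,r}\Omega_{\alpha,p;\beta,q}$ is symmetric in the three pairs of indices. With the convention that $\d_{\alpha,-1}$ and any $\Omega$ with a negative index vanish, we also have
\begin{equation}\label{eq:Omegastring}
\frac{\d\Omega_{\alpha,p;\beta,q}}{\d u^1}=\Omega_{\alpha,p-1;\beta,q}+\Omega_{\alpha,p;\beta,q-1}+\delta_{p,0}\delta_{q,0}\eta_{\alpha\beta}.
\end{equation}
Indeed, \eqref{eq:gstring} gives $[\frac{\d}{\d u^1},\d_{\alpha,p}]=\d_{\alpha,p-1}$, so by \eqref{eq:Omega} the two sides differ by a complex number. This number is zero because, by \eqref{eq:quadratic}, $\Omega_{\alpha,p;\beta,q}|_{\eps=0}=\delta_{p,0}\delta_{q,0}\,\eta(e_\alpha,e_\beta\cdot u)+O(u^2)$.

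\subsection{The two potentials}

Let $\cB=\mbC[[t^*_*,\eps^2]]$ and $t_d=t_d^\alpha e_\alpha$. We say that the monomial $\eps^{2g}t^{\alpha_1}_{d_1}\cdots t^{\alpha_n}_{d_n}$ has \emph{order} $2g+n$ and \emph{degree} $\sum d_i-2g$. Let $\cB_{\ge m}$ be the space of series whose terms all have degree at least $m$. On $\cB$ we write $\d_{\alpha,p}=\frac{\d}{\d t^\alpha_p}$ and $\d_x=\d_{1,0}$, and we put
$$
L=\sum_{d\ge0}t^\alpha_{d+1}\d_{\alpha,d},\qquad S=\d_x-L,\qquad E=\eps\frac{\d}{\d\eps}+\sum_{d\ge0}t^\alpha_d\d_{\alpha,d},\qquad O=\d_{1,1}-E.
$$
The operator $E$ multiplies a monomial by its order. We have $[S,L]=0$, $[S,\d_{\alpha,p}]=\d_{\alpha,p-1}$ and $[O,\d_x]=\d_x$. The potential of the CohFT,
$$
F=\sum_{g\ge0}\eps^{2g}F_g,\qquad F_g=\sum_{2g-2+n>0}\frac1{n!}\sum_{d_1,\ldots,d_n}\int_{\oM_{g,n}}c_{g,n}(t_{d_1},\ldots,t_{d_n})\prod_i\psi_i^{d_i},
$$
satisfies the string and dilaton equations
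\begin{equation}\label{eq:F}
SF=\tfrac12\eta(t_0,t_0)+\mathrm{const}\cdot\eps^2,\qquad(O+2)F=\mathrm{const}\cdot\eps^2.
\end{equation}

The \emph{string solution} $\ustr$ is the solution of the DR hierarchy that equals $xe_1$ at $t^*_*=0$. It depends on $x$ and $t^1_0$ only through their sum, so we set $x=0$ and regard it as an element of $V\otimes\cB$. It satisfies $S\ustr=e_1$ \cite[Lemma 4.7]{Bur15} and $O\ustr=0$ \cite{BG16}. By \eqref{eq:quadratic}, the terms of $\ustr-t_0$ have order at least $2$.

The potential $F^\DR\in\cB$ is defined in \cite{BDGR18} by $\d_{\alpha,p}\d_{\beta,q}F^\DR=\Omega_{\alpha,p;\beta,q}(\ustr)$ and the following normalization of its Taylor coefficients. There are no constant or linear terms in genus~$0$, there is no constant term in genus $1$, and
\begin{equation}\label{eq:normalization}
\langle\tau_d(e_\alpha)\rangle_g=\langle\tau_{d+1}(e_\alpha)\tau_0(e_1)\rangle_g\quad(g\ge1),\qquad(2g-2)\langle\,\rangle_g=\langle\tau_1(e_1)\rangle_g\quad(g\ge2).
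\end{equation}

\subsection{Recursion for the string solution}

Write $\d_{1,1}u=\d_xP$, where $P=e^\mu\frac{\delta\og_{1,1}}{\delta u^\mu}$. In $\og_{1,1}$ all classes except $\psi_1$ are pulled back under forgetting the first point, and $\psi_1$ pushes forward to $2g-2+n$. Taking the variational derivative, we obtain
\begin{equation}\label{eq:P}
P=\sum_{\substack{g\ge0,\,n\ge1\\2g+n\ge2}}\frac{(2g-1+n)\eps^{2g}}{n!}\sum_{k_1,\ldots,k_n}\Coef_{a_1^{k_1}\cdots a_n^{k_n}}\left(\int_{\DR_g(-\sum a_i,a_1,\ldots,a_n)}\hspace{-1.2cm}\lambda_g\,c_{g,n+1}(e^\mu,u_{k_1},\ldots,u_{k_n})\right)e_\mu.
\end{equation}

\begin{lemma}\label{lem:unit}
The differential polynomial $P-\frac12u\cdot u$ does not depend on $u^1_0$ or $u^1_1$.
\end{lemma}
\begin{proof}
The term $(g,n)=(0,2)$ of \eqref{eq:P} is $\frac12u\cdot u$. In any other term, put $e_1$ at the last point and let $b=a_n$. We must show that the integral is divisible by $b^2$. The class $\lambda_gc_{g,n+1}$ is a pullback under the map $\pi$ forgetting this point, so for $g=0$ the integral vanishes. For $g\ge1$ write $\theta=\pi^*\theta_0+b\theta_1+b^2\theta_2$. On a smooth fibre of $\pi$ only $\psi^\dagger$ at the last point and the divisors $\delta_0^J$, with $J$ a pair containing it, have nonzero degree. The other weights add up to $-b$, so \eqref{eq:Hain} gives $\pi_*\theta=(g-1)b^2+b^2$. Hence $\pi_*\theta_1=0$, and $\pi_*(\theta^g)$ is divisible by $b^2$.
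\end{proof}

\begin{lemma}\label{lem:recursion}
Let $u\in V\otimes\cB$ equal $t_0$ plus terms of order at least $2$. Suppose that $Su=e_1$, $Ou=0$ and $\d_{1,1}u=\d_xP(u)$, and put $y_k=L^ku$. Then $\d_x^ku=y_k+\delta_{k,1}e_1$ and
\begin{equation}\label{eq:recursion}
(E-1)y_0=L\big(P(y_0,y_1,\ldots)\big).
\end{equation}
Moreover $u=\ustr$, and the terms of $y_k-t_k$ have order at least $2$ and degree greater than $k$. The same statements hold modulo $\eps^4$.
\end{lemma}
\begin{proof}
The first formula follows from $\d_x=S+L$. By Lemma~\ref{lem:unit}, the variable $u^1_1$ enters $\d_xP$ only through the term $u\cdot u_1$. Therefore $Ey_0=\d_{1,1}u=y_0+L(P(y_0,y_1,\ldots))$. All terms of \eqref{eq:P} have $2g+n\ge2$, so \eqref{eq:recursion} determines $y_0$ by induction on the order. The string solution satisfies the hypotheses, hence $u=\ustr$. Since $P$ has degree $0$ and $L$ raises the degree by one, the same induction gives the last assertion.
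\end{proof}

From now on $y_k=L^k\ustr$. By the lemma, the substitution $t_k\mapsto y_k$ is an automorphism $\sigma$ of~$\cB$, and $\sigma-1$ raises both the order and the degree. So every element of $\cB$ is uniquely a series in $\eps$ and the $y_k$. Its terms have a \emph{$y$-degree}, with $\deg y_k=k$ and $\deg\eps=-1$. The space $\cB_{\ge m}$ is the same in both coordinate systems. In the new coordinates $S=\frac{\d}{\d y^1_0}$ preserves the $y$-degree, and $L$ raises it by one.

Evaluation on $\ustr$, that is, the substitution $u_k=y_k+\delta_{k,1}e_1$, embeds $\hcA_u$ in $\cB$. We identify $\hcA_u$ with its image. An element of $\hcA_u^{[m]}$ has only terms of $y$-degree at most $m$. On it $S$ acts as $\frac{\d}{\d u^1}$, and $O$ acts as multiplication by $m$.

Finally, let $s$ and $z_a=z_a^\alpha e_\alpha$, $a=1,2,\ldots$, be new variables. For $f\in\cB$, let $\widehat f\in\mbC[[s,\eps^2,z^*_*]]$ be the result of the substitution
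\begin{equation}\label{eq:hat}
t_k=\sum_{a\ge1}(sa)^kz_a.
\end{equation}
The map $f\mapsto\widehat f$ is injective, since a polynomial is determined by its values at positive integers. Terms of genus $g$ and degree $m$ go to terms containing $\eps^{2g}s^{2g+m}$. The operator $L$ becomes multiplication of $z_{a_1}\cdots z_{a_n}$ by $s\sum a_i$, and we call $\sum a_i$ the \emph{weight} of this monomial.

\section{Strong DR/DZ equivalence and a degree bound}\label{sec:strong}

In this section we state the theorem and reduce it to a property of the single series $\d_x^2F$.

\subsection{Statement of the theorem}

Let $\wtop=e^\mu\,\d_x\d_{\mu,0}F$. For a semisimple CohFT the DZ hierarchy is described as follows \cite{BPS12}. There are $\Omega^\DZ_{\alpha,p;\beta,q}\in\hcA_w^{[0]}$ whose values on $\wtop$ are $\d_{\alpha,p}\d_{\beta,q}F$. The flows are $\d_{\beta,q}w=e^\mu\,\d_x\Omega^\DZ_{\mu,0;\beta,q}$, and the tau-structure is $h^\DZ_{\alpha,p-1}=\Omega^\DZ_{\alpha,p;1,0}$. There is a hamiltonian operator $K^\DZ$ for which $\int h^\DZ_{\alpha,p}dx$ generates $\d_{\alpha,p}$ if $p\ge0$ and is a Casimir if $p=-1$.

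The \emph{normal Miura transformation} generated by $\cP\in\hcA_w^{[-2]}$ adds $\d_x\d_{\alpha,p}\cP$ to $h^\DZ_{\alpha,p-1}$. It then takes the new densities of index $-1$, with the index $\alpha$ raised, as dependent variables.

\begin{theorem}[Strong DR/DZ equivalence]\label{thm:main}
Consider an arbitrary CohFT.
\begin{enumerate}
\item There is a unique $\cP\in\hcA_w^{[-2]}$ such that $F^\red:=F+\cP(\wtop)$ has no terms $\eps^{2g}t^{\alpha_1}_{d_1}\cdots t^{\alpha_n}_{d_n}$ with $\sum d_i\le2g-2$. We have $F^\red=F^\DR$.
\item If the CohFT is semisimple, the normal Miura transformation generated by $\cP$ takes the DZ hierarchy, with its hamiltonian operator and tau-structure, to the DR hierarchy in the normal coordinates $\eta^{\alpha\mu}h_{\mu,-1}$.
\end{enumerate}
\end{theorem}

These are Conjectures 7.5 and 7.3 of \cite{BDGR18}. Part 2 modulo $\eps^4$ is Theorem 8.4 there.

\subsection{Reduction to a degree bound}

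\begin{proposition}\label{prop:criterion}
If $\d_x^2F$ has no terms of positive $y$-degree, then Theorem~\ref{thm:main} holds. If this condition holds modulo $\eps^4$, then the theorem holds modulo $\eps^4$.
\end{proposition}
\begin{proof}
The argument is the same in $\cB$ and in $\cB/(\eps^4)$. Write $F=\cQ+\tF$, where $\cQ$ collects the terms of $y$-degree at most $-2$ and $\tF\in\cB_{\ge-1}$. Note that $\cQ$ is divisible by $\eps^2$.

{\it Step 1: $\cQ\in\hcA_u^{[-2]}$.} The coefficient of $\eps^{2g}$ in $\cQ$ has degree at most $2g-2$ in $y_1,y_2,\ldots$. So $\cQ$ is a differential polynomial, with homogeneous components $\cQ_m$, $m\le-2$. The series $(O+2)\cQ=\sum(m+2)\cQ_m$ has only terms of $y$-degree at most $-3$. On the other hand, $O$ lowers the degree by at most one, so $(O+2)\cQ=(O+2)F-(O+2)\tF$ lies in $\cB_{\ge-2}$ by \eqref{eq:F}. Hence it vanishes, and $\cQ=\cQ_{-2}$.

{\it Step 2: $\d_x^2\tF=\rho$.} The part of $y$-degree at least $-1$ of the string equation is $S\tF=\frac12\eta(t_0,t_0)$. Therefore
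$$
\d_x^2\tF=(S+L)^2\tF=\eta(e_1,t_0)+\eta(t_0,t_1)+L^2\tF\in\eta(e_1,y_0)+\cB_{\ge1}.
$$
By the hypothesis and Step 1, $\d_x^2\tF=\d_x^2F-\d_x^2\cQ$ has no terms of positive $y$-degree. So it equals $\eta(e_1,y_0)=\rho$.

{\it Step 3: $\tF=F^\DR$.} Fix $\alpha,\beta$ and put
$$
\Delta=\sum_{p,q\ge0}b^pc^q\big(\d_{\alpha,p}\d_{\beta,q}\tF-\Omega_{\alpha,p;\beta,q}\big)\in\cB[[b,c]].
$$
Step 2 and \eqref{eq:Omega} give $\d_x^2\Delta=0$. The string equation for $\tF$ and \eqref{eq:Omegastring} give $S\Delta=(b+c)\Delta$. Hence $(L+b+c)^2\Delta=0$. After the substitution \eqref{eq:hat}, the operator $L+b+c$ multiplies each monomial in $z$ by a nonzero linear form in $s,b,c$. Thus $\Delta=0$.

It remains to check the normalization. In genus $0$ we have $\tF=F_0$. The first equation in \eqref{eq:normalization} follows from the string equation for $\tF$. Since $\tF\in\cB_{\ge-1}$, its coefficients $\langle\,\rangle_g$ for $g\ge1$ and $\langle\tau_1(e_1)\rangle_g$ for $g\ge2$ all vanish.

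{\it Step 4: proof of part 1.} By Step 3,
$$
\wtop=e^\mu\big(h_{\mu,-1}+\d_x\d_{\mu,0}\cQ\big)=u+O(\eps^2).
$$
This is a Miura transformation, and it identifies $\hcA_w^{[m]}$ with $\hcA_u^{[m]}$. Then $\cP=-\cQ$ has the required property, and $F^\red=\tF=F^\DR$. The difference of two solutions lies in $\hcA_u^{[-2]}\cap\cB_{\ge-1}=0$, which proves uniqueness.

{\it Step 5: proof of part 2.} Since $\hcA_u$ embeds in $\cB$, differentiating $F^\DR=F+\cP$ gives identities between differential polynomials. They show that the DR flows of $w$ are the DZ flows, and that
$$
h_{\alpha,p-1}=h^\DZ_{\alpha,p-1}+\d_x\d_{\alpha,p}\cP.
$$
So the tau-structures correspond, and the Hamiltonians and Casimirs agree.

We compare the hamiltonian operators by a variant of the argument in \cite[Section 6]{BPS12}. Written in the variables $w$, their difference annihilates the variational derivatives of all $\og_{\alpha,p}$, $p\ge-1$. Suppose it is nonzero, and let $\sum_{k=0}^mD_k\d_x^k$ be its lowest coefficient in $\eps$. This operator annihilates the gradients of the functions $g^{[0]}_{\alpha,p}(w)$, the densities of $\og_{\alpha,p}|_{\eps=0}$. By \eqref{eq:gstring} and \eqref{eq:quadratic}, at $w=xe_1$ we have $\d g^{[0]}_{\alpha,p-1}/\d w^\mu=\eta_{\alpha\mu}x^p/p!$. Therefore the square matrix
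$$
\bigg(\d_x^k\frac{\d g^{[0]}_{\alpha,p-1}}{\d w^\mu}\bigg)_{(k,\mu),(p,\alpha)},\qquad0\le k,p\le m,
$$
takes the value $\delta_{k,p}\eta_{\alpha\mu}$ at $w_j=\delta_{j,1}e_1$, and its determinant is nonzero. Differential polynomials form a domain, so all the $D_k$ vanish. This is a contradiction.
\end{proof}

\section{The equivalence in genus $1$}\label{sec:genus1}

In this section we verify the degree bound modulo $\eps^4$ by solving the recursion explicitly.

\subsection{The Hamiltonian $\og_{1,1}$ in genus $1$}

Let $f$ be the restriction of $F_0$ to $t^*_{>0}=0$, and let $A(u)$ be the matrix $\big(\eta^{\mu\lambda}\frac{\d^2f}{\d u^\lambda\d u^\nu}\big)$. For $\xi\in V$, the operator of quantum multiplication by $\xi$ at the point $u$ is $C(\xi)=\xi^\alpha\frac{\d A}{\d u^\alpha}$. These operators commute and do not depend on $u^1$. They satisfy $C(e_1)=\mathrm{Id}$ and $C(C(\xi)\xi')=C(\xi)C(\xi')$. Put
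$$
M=\d_xA=C(u_x),\qquad\cN=\sum_{k\ge0}u_k^\alpha\frac{\d}{\d u_k^\alpha}.
$$
The operator $\cN$ commutes with $\d_x$.

\begin{lemma}\label{lem:g11}
We have $\og_{1,1}=\int(\cN-2)f\,dx-\frac{\eps^2}{48}\,\cN\int\tr(M^2)\,dx+O(\eps^4)$.
\end{lemma}
\begin{proof}
Forgetting the first point produces the factor $2g-2+n$. It gives $\cN-2$ in genus $0$ and $\cN$ in genus $1$. In genus $1$ we have $\lambda_1\psi_i^\dagger=0$, so \eqref{eq:Hain} becomes
$$
\lambda_1\DR_1(a_1,\ldots,a_n)=-\frac12\sum_{i\ne j}a_ia_j\sum_{J\ni i,j}\lambda_1\delta_0^J.
$$
Moreover, $24\lambda_1$ is the pushforward of $1$ under the map that glues two points of a rational curve. By the CohFT axioms, the two points $i,j$ on the rational tail contribute $C(u_x)u_x$, and the loop takes the trace. The result is $-\frac1{48}\int\tr C(C(u_x)u_x)\,dx=-\frac1{48}\int\tr(M^2)\,dx$.
\end{proof}

\subsection{A canonical transformation}

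Let $v=\wtop|_{\eps=0}$. It equals $t_0$ plus terms of order at least $2$, and \eqref{eq:F} gives $Sv=e_1$ and $Ov=0$. We use two classical consequences of the topological recursion relations, valid for every CohFT \cite{DW90} (see also \cite{DZ98}):
\begin{equation}\label{eq:DW}
\d_{1,1}v=C(v)v_x,\qquad F_1=\frac1{24}\log\det M+G(v).
\end{equation}
Here $C$ and $M$ are evaluated on $v$, and $G$ is the restriction of $F_1$ to $t^*_{>0}=0$. The first equation is the flow of the Hamiltonian $\overline H=\int(\cN-2)f\,dx$.

\begin{theorem}\label{thm:genus1}
Theorem~\ref{thm:main} holds modulo $\eps^4$.
\end{theorem}
\begin{proof}
We allow densities that are power series in $v_x-e_1$, so that $M^{-1}$ and $\log M$ are defined. Consider the functional
$$
\ok=-\frac1{24}\int\tr(M\log M-M)\,dx,
$$
a matrix form of the generator $\int v_x\log v_x\,dx$ familiar from the scalar case \cite{Dub06}. Since $\delta M=\d_xC(\delta v)$ and $C(\delta v)$ commutes with $M$, we get
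$$
\delta\ok=\frac1{24}\int\tr\big(C(\delta v)\,\d_x\log M\big)dx,\qquad\frac{\delta\ok}{\delta v^\mu}=\frac1{24}\tr\big(C(e_\mu)M^{-1}M_x\big).
$$
Put $u=v+\eps^2e^\mu\,\d_x\frac{\delta\ok}{\delta v^\mu}$. The correction does not depend on $v^1$ and is homogeneous of degree~$0$, so $Su=e_1$ and $Ou=0$.

The map $v\mapsto u$ is the infinitesimal canonical transformation generated by $\eps^2\ok$. By the Jacobi identity, the $t^1_1$-flow of $u$ has, modulo $\eps^4$, the Hamiltonian $\overline H+\eps^2\{\ok,\overline H\}$, where $\{\ok,\overline H\}=\d_{1,1}\ok$. We have $C(\d_{1,1}v)=C(v)M$ and $\d_xC(v)=\d_x\cN A=\cN M$. Hence
$$
\d_{1,1}\ok=\frac1{24}\int\tr\big(C(v)M_x\big)dx=-\frac1{24}\int\tr(M\,\cN M)\,dx=-\frac1{48}\,\cN\int\tr(M^2)\,dx.
$$
By Lemma~\ref{lem:g11} the Hamiltonian is $\og_{1,1}$, and Lemma~\ref{lem:recursion} gives $u=\ustr$ modulo $\eps^4$.

Now $\frac{\delta\ok}{\delta v^1}=\frac1{24}\d_x\log\det M$, so $\rho=\d_x^2\big(F_0+\frac{\eps^2}{24}\log\det M\big)+O(\eps^4)$. Comparing with \eqref{eq:DW},
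$$
\d_x^2F=\rho+\eps^2\d_x^2G(u)+O(\eps^4).
$$
Modulo $\eps^4$ the right-hand side lies in $\hcA_u^{[0]}$, so Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{The equivalence in all genera}\label{sec:all}

In this section, which is independent of the previous one, we prove the degree bound in general. We first express the passage to the coordinates $y_k$ by rubber integrals, and then find these integrals in a localization formula.

\subsection{Rubber integrals and the string solution}

We work in $\mbC[[s,\eps^2,z^*_*]]$, where $E$ denotes $\eps\frac{\d}{\d\eps}+\sum z^\alpha_a\frac{\d}{\d z^\alpha_a}$ and its eigenvalue is again called the order. Let $\Phi$ be the substitution that replaces $z_a$ by the weight $a$ part of $\widehat y_0$. It preserves the weight, and $\Phi-1$ raises the order. Since $y_k=L^ky_0$, we have $\widehat y_k=\Phi(\widehat t_k)$. Thus
\begin{equation}\label{eq:sigmaPhi}
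\widehat{\sigma f}=\Phi\widehat f,\qquad f\in\cB.
\end{equation}
By \eqref{eq:P}, the recursion \eqref{eq:recursion} says that $(E-1)\Phi(z_b)=\Phi(Xz_b)$, where $X$ is the $\mbC[[s,\eps^2]]$-linear derivation given by
$$
Xz_b^\mu=sb\sum_{2g+n\ge2}\frac{(2g-1+n)(s\eps)^{2g}}{n!}\sum_{a_1+\cdots+a_n=b}\int_{\DR_g(-b,a_1,\ldots,a_n)}\lambda_g\,c_{g,n+1}(e^\mu,z_{a_1},\ldots,z_{a_n}).
$$
By the Leibniz rule, this is equivalent to
\begin{equation}\label{eq:EPhi}
E\Phi=\Phi(E+X).
\end{equation}

Fix positive integers $b_1,\ldots,b_k$. A \emph{type} $\gamma$ assigns to each $j$ a genus $g_j$ and an ordered tuple $A_j$ of $n_j$ positive integers with sum $b_j$. Put $\chi_j=2g_j-1+n_j$ and $\chi(\gamma)=\sum\chi_j$. For $\chi(\gamma)>0$, let $\oM^\sim_\gamma$ be the space of stable maps to a common rubber $\mbP^1$ from a curve with $k$ connected components. The $j$-th component has genus $g_j$, one point of order $b_j$ over $0$, and labelled points of orders $A_j$ over $\infty$. The number of branch points is $\chi(\gamma)$. Components with $\chi_j=0$ are called trivial, and for them we set $c_{0,2}=\eta$. Let $\Psi$ be the cotangent line class of the target at $0$. We use two standard facts.

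\begin{itemize}
\item[(R1)] The pushforward of $[\oM^\sim_\gamma]^\vir$ to $\prod_{\chi_j>0}\oM_{g_j,n_j+1}$ vanishes if two components are nontrivial \cite[Lemma 2.3]{BSSZ15}. If only the $j$-th is nontrivial, it equals $\DR_{g_j}(-b_j,A_j)/\prod_{i\ne j}b_i$, because a trivial component has $b_i$ automorphisms.
\item[(R2)] We have
$$
\chi(\gamma)\,\Psi\cap[\oM^\sim_\gamma]^\vir=\sum\chi(\gamma'')\,\frac{\prod_eb_e}{|\mathrm{Aut}|}\,\mathrm{gl}_*\big([\oM^\sim_{\gamma'}]^\vir\times[\oM^\sim_{\gamma''}]^\vir\big).
$$
The sum runs over the degenerations into a level $\gamma'$ containing $0$ and a level $\gamma''$ containing $\infty$, with arbitrary profiles over the node. Each level has a positive number $\chi$ of branch points. The $b_e$ are the ramification orders over the node, and $\mathrm{Aut}$ is the automorphism group of the splitting. The class $\Psi$ restricts to the class $\Psi$ of $\gamma'$. This is the boundary expression for $\Psi$ on the Losev-Manin space \cite[eq.~(2)]{BSSZ15}, pulled back by the degeneration formula \cite{Li02}; see also \cite[Section 1.5]{MP06}.
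\end{itemize}

Define continuous $\mbC[[s,\eps^2]]$-linear operators $R_m$, $m\ge0$, by
$$
R_m\big(z^{\mu_1}_{b_1}\cdots z^{\mu_k}_{b_k}\big)=(-s)^{m+1}\sum_{\chi(\gamma)>0}\int_{[\oM^\sim_\gamma]^\vir}\Psi^m\prod_{j=1}^k\frac{b_j(s\eps)^{2g_j}}{n_j!}\,\lambda_{g_j}\,c_{g_j,n_j+1}(e^{\mu_j},z_{A_j}),
$$
where $z_{A_j}$ is the list of the $z_a$ with $a$ in $A_j$. Put $R=1+\sum_{m\ge0}R_m$.

\begin{lemma}\label{lem:inverse}
We have $R=\Phi^{-1}$.
\end{lemma}
\begin{proof}
The term of type $\gamma$ raises the order by $\chi(\gamma)$, so taking the commutator with $E$ multiplies it by $\chi(\gamma)$. By (R1), $R_0$ is a derivation and $[E,R_0]=-X$.

For $m\ge1$, apply (R2) to one factor $\Psi$ in $[E,R_m]$. The classes $\lambda_{g_j}$ vanish unless the dual graph of the degeneration is a forest. In that case $\gamma'$ has $k$ components, and each component of $\gamma''$ is attached by exactly one node. So both levels are types in the above sense, and the classes $\lambda$ and $c$ split over their components. The level $\gamma'$, with $(-s)^m\Psi^{m-1}$, gives $R_{m-1}$; here $1/|\mathrm{Aut}|$ becomes $\prod1/n'_j!$ once the nodes are labelled. The level $\gamma''$, with the factor $-s\chi(\gamma'')\prod b_e$, gives $[E,R_0]$. Thus $[E,R_m]=-XR_{m-1}$.

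Summing over $m$, we get $(E+X)R=RE$. By \eqref{eq:EPhi}, $\Phi R$ commutes with $E$. But $\Phi R-1$ strictly raises the order, so it is zero. Since $\Phi$ is invertible, the lemma follows.
\end{proof}

\subsection{Localization}\label{subsec:loc}

Put $\phi=\d_x^2F$. By the definition of $F$,
\begin{equation}\label{eq:phi}
\widehat\phi=\sum_{2h+k>0}\frac{\eps^{2h}}{k!}\sum_{b_1,\ldots,b_k\ge1}\int_{\oM_{h,k+2}}\frac{c_{h,k+2}(z_{b_1},\ldots,z_{b_k},e_1,e_1)}{\prod_{j=1}^k(1-sb_j\psi_j)}.
\end{equation}

\begin{proposition}\label{prop:loc}
The coefficient of $\eps^{2g}$ in $R\widehat\phi$ has degree at most $2g$ in $s$.
\end{proposition}
\begin{proof}
We follow \cite{BSS24}. The terms without $z$ do not depend on $s$. For the others, let $A=(a_1,\ldots,a_n)$ be a nonempty tuple of positive integers with sum $d$. Let $\oM_{g,2}(\mbP^1,A)$ be the space of connected stable maps $f$ to $\mbP^1$ relative to $\infty$, with labelled profile $A$ and two further marked points. Denote its universal curve by $\pi$. Let $\mbC^*$ act with tangent weight $\tau=1/s$ at $0$, and on $\mathcal O(-1)$ with weights $-\tau$ at $0$ and $0$ at $\infty$. The equivariant integral
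$$
I_g(A)=\int_{[\oM_{g,2}(\mbP^1,A)]^\vir}e\big(R^1\pi_*f^*\mathcal O(-1)\big)\,\mathrm{ev}_1^*[0]\,\mathrm{ev}_2^*[0]\;c_{g,n+2}(z_A,e_1,e_1)
$$
is a polynomial in $\tau$. It therefore suffices to prove that
\begin{equation}\label{eq:loc}
R\widehat\phi=\widehat\phi\,|_{z=0}+\sum_{g\ge0,\,n\ge1}\frac{(s\eps)^{2g}}{n!}\sum_A(-1)^{g+d-1}I_g(A).
\end{equation}

We apply the relative virtual localization formula \cite{GV05}, as recalled in \cite[Appendix]{BS24}. A fixed map consists of parts over $0$ and parts over $\infty$, joined by totally ramified covers of $\mbP^1$, the edges. By the normalization sequence, a connected part over $\infty$ that meets $r$ edges contributes $r-1$ trivial summands of weight zero to $R^1\pi_*f^*\mathcal O(-1)$. So only fixed loci with $r=1$ for every such part contribute. As the curve is connected, there is then a single part over $0$. It carries both marked points because of the classes $\mathrm{ev}_i^*[0]$, so it is a stable curve.

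Let $h$ be its genus, and let $b_1,\ldots,b_k$ be the degrees of the edges. Over $\infty$, either the target does not degenerate, or we have a point of some $\oM^\sim_\gamma$. With $\Lambda(\tau)=\sum_i(-1)^i\lambda_i\tau^{h-i}$, the contributions are as follows.
$$
\renewcommand{\arraystretch}{2.2}
\begin{array}{l|c|c}
&\text{localization factor}&e(R^1\pi_*f^*\mathcal O(-1))\,\mathrm{ev}_1^*[0]\,\mathrm{ev}_2^*[0]\\\hline
\text{part over }0&\dfrac{\Lambda(\tau)}{\tau}\displaystyle\prod_j\frac{b_j}{1-sb_j\psi_j}&\tau^2(-\tau)^{k-1}\Lambda(-\tau)\\
\text{edge of degree }b&\dfrac1b\cdot\dfrac{b^b}{b!\,\tau^b}&\dfrac{(b-1)!}{b^{b-1}}(-\tau)^{b-1}\\
\text{rubber, if present}&\dfrac{\prod_jb_j}{-\tau-\Psi}&\displaystyle\prod_j(-1)^{g_j}\lambda_{g_j}
\end{array}
$$
Mumford's relation \cite{Mum83} gives $\Lambda(\tau)\Lambda(-\tau)=(-1)^h\tau^{2h}$, and each edge contributes $(-1)^{b-1}/(b\tau)$. Since $g=h+\sum g_j$ and $d=\sum b_j$, the product of all the factors, multiplied by $(-1)^{g+d-1}(s\eps)^{2g}$, is
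$$
\frac{\eps^{2h}}{\prod_j(1-sb_j\psi_j)}\cdot\frac{-s}{1+s\Psi}\prod_jb_j(s\eps)^{2g_j}\lambda_{g_j}.
$$
Only the first fraction is present if there is no rubber. The class $c_{g,n+2}$ splits along the edges. Labelling the edges and distributing the $n$ relative points among them replaces $1/n!$ by $1/(k!\prod n_j!)$. So the loci without rubber add up to the terms of \eqref{eq:phi} with $k\ge1$, and the loci with rubber add up to $\sum_mR_m\widehat\phi$. This proves \eqref{eq:loc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The series $\sigma^{-1}\phi$ is the expression of $\d_x^2F$ in the coordinates~$y_k$. By \eqref{eq:sigmaPhi} and Lemma~\ref{lem:inverse}, the substitution \eqref{eq:hat} sends it to $R\widehat\phi$. This substitution is injective and takes terms of genus $g$ and degree $m$ to terms containing $\eps^{2g}s^{2g+m}$. By Proposition~\ref{prop:loc}, no term with $m>0$ occurs. The theorem now follows from Proposition~\ref{prop:criterion}.\qed

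\end{document}
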